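\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assu}[thm]{Assumption}

\def\calC{\mathcal{C}}
\def\calN{\mathcal{N}}
\def\calQ{\mathcal{Q}}
\def\calU{\mathcal{U}}
\def\calV{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}

\title{On the limiting behaviour of nodal volumes for arbitrary spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
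Let $\calV$ be the volume of the zero set, inside a cube, of a smooth stationary Gaussian field on $\R^d$, $d\geq2$, with non-degenerate gradient. We determine the order of magnitude of the variance of $\calV$, and we give a necessary and sufficient condition for $\calV$ to be asymptotically normal. The spectral measure may be singular, atomic or anisotropic, and may vary with the cube. No decay of correlations is assumed.

In particular, let $F$ be the Gaussian field on $\T^d$ carried by a set $\Lambda$ of $\calN$ frequencies, such as a random eigenfunction of an elliptic operator of any order. Then
\[
\frac{\Var(\calV)}{\E[\calV]^2}\asymp\frac{\Theta}{\calN^2},\qquad
\Theta=\sum_{\lambda\in\Lambda}(1-\Xi(\lambda))^2+\frac{|\calC_4|}{\calN^2},
\]
where $\Xi$ is an explicit quadratic form and $\calC_4$ is the set of $4$-correlations of $\Lambda$. The central limit theorem holds if and only if $\Theta\to\infty$. If $\Theta$ stays bounded and $\calN\to\infty$, every limit is a non-Gaussian quadratic polynomial in Gaussian variables.

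Neither equidistribution nor an upper bound on correlations is needed. For symmetric forms of degree $2k$, this lowers the number of variables required for a central limit theorem from exponential in $k$ to $4k+1$. The main point is that Berry cancellation cannot happen twice at the same frequency.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Fluctuations of nodal sets}

Let $p$ be an elliptic form of degree $2k$ in $d$ variables. The eigenspaces of $p(-i\nabla)$ on $\T^d=\R^d/\Z^d$ are spanned by the characters whose frequencies solve $p(\lambda)=m$. A standard Gaussian element of an eigenspace is a stationary field. Its expected nodal volume is given by the Kac--Rice formula, but the fluctuations are more delicate: they are Gaussian for some forms and not for others, and their size changes accordingly.

So far these fluctuations have been found one family of operators at a time, from detailed information on the solutions to $p(\lambda)=m$. For most forms such information is out of reach. The purpose of this paper is to settle the probabilistic problem for all frequency sets at once, and in fact for all spectral measures.

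\subsection{State of the art}

For the Laplacian, the variance problem was raised by Rudnick and Wigman \cite{RW}. It was solved by Krishnapur, Kurlberg and Wigman \cite{KKW} for $d=2$, and by Benatar and Maffucci \cite{BM} for $d=3$. In both cases the second Wiener chaos vanishes (\emph{Berry cancellation}) and the limit law is not Gaussian \cite{MPRW,Cam}. Cherubini and Laaksonen \cite{CL} bounded the variance from above for $d\geq4$.

Our starting point is the work of Maffucci and Rivera \cite{MR}, who introduced the problem for general $p$. They treat certain binary quadratic forms, ternary quadratic forms, and non-degenerate forms in more than $5\cdot2^{2k+1}(2k-1)$ variables. For these they obtain a central limit theorem along suitable sequences, provided that Berry cancellation does not occur. Their proof shows that the second chaos dominates, which requires equidistribution of the frequencies and an upper bound on their $4$-correlations.

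For a fixed field on $\R^d$, central limit theorems under square-integrability of the covariance go back to Cuzick \cite{Cuz} and Kratz and Le\'on \cite{KL}. Random plane waves were treated in \cite{NPR}. The closest general results are those of Gass \cite{Gass}. For covariances tending to zero, he expresses the variance of each chaos in spectral terms, gives criteria for its positivity, and derives central limit theorems for square-integrable covariances and for random waves. He also points out that a spectral condition separating central limit theorems, as in \cite{MN}, from non-central ones, as in \cite{DM}, is lacking. In dimension one, the variance has been studied for general spectral measures in \cite{LR,ABF}. We know of no earlier necessary and sufficient condition for the nodal volume of general stationary fields in dimension $d\geq2$.

\subsection{Setting and main results}

Fix $d\geq2$ and $A\geq1$. Let $\mu$ be a symmetric probability measure on $\R^d$, and let $F$ be the centred stationary Gaussian field with covariance $r(x)=\int e^{i\langle x,\xi\rangle}d\mu(\xi)$. Let $\Omega=\int\xi\xi^Td\mu(\xi)$ be the covariance matrix of $\nabla F(0)$. Our only hypothesis is the following.

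\begin{assu}\label{as}
We have $\int|\xi|^{14}d\mu\leq A$, and the eigenvalues of $\Omega$ are at least $1/A$.
\end{assu}

In particular $F$ is a.s. of class $C^6$. We have not tried to optimise the exponent $14$. For $T\geq1$ put
\[
\Box=[-T/2,T/2]^d,\qquad \calV=\mathcal H^{d-1}(\{F=0\}\cap\Box),\qquad
\sigma^2=\frac{\Var(\calV)}{\E[\calV]^2},\qquad W=\frac{\calV-\E[\calV]}{\sqrt{\Var(\calV)}}.
\]
For $\theta\in S^{d-1}$ let $s_\theta=\langle\theta,\Omega\theta\rangle^{1/2}$, and let $\tau$ be the probability measure on $S^{d-1}$ proportional to $s_\theta\,d\theta$. Define
\begin{equation}\label{eq:Xi}
u_\xi(\theta)=\frac{\langle\xi,\theta\rangle}{s_\theta},\qquad
\Xi(\xi,\eta)=\int u_\xi u_\eta\,d\tau,\qquad \Xi(\xi)=\Xi(\xi,\xi).
\end{equation}
Writing $\fint$ for the average over $\Box$, set
\[
S(\xi)=\fint e^{i\langle x,\xi\rangle}dx=\prod_{j=1}^d\frac{\sin(T\xi_j/2)}{T\xi_j/2}.
\]
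The results involve the integral operator $K$ on $L^2(\mu)$ with kernel
\[
K(\xi,\eta)=\big(\Xi(\xi,\eta)-1\big)S(\xi-\eta),
\]
and two moments of the function $\rho=r-\Delta r$:
\[
J_q=\fint\!\!\fint\rho(x-y)^q\,dx\,dy,\qquad q=2,4.
\]

\paragraph{Order of the variance.}

\begin{thm}\label{thm:var}
Under Assumption \ref{as}, with constants depending only on $d$ and $A$,
\[
\sigma^2\asymp\|K\|_{\HS}^2+J_4\qquad\text{and}\qquad \sigma^2=\tfrac12\|K\|_{\HS}^2+O(J_4).
\]
\end{thm}

\paragraph{Distribution.}

\begin{thm}\label{thm:clt}
Consider any sequence of pairs $(\mu,T)$ satisfying Assumption \ref{as} with the same $A$. Then $W$ converges in law to a standard normal if and only if
\begin{equation}\label{eq:criterion}
\frac{\|K\|_{\op}+J_2}{\|K\|_{\HS}+\sqrt{J_4}}\longrightarrow0.
\end{equation}
\end{thm}

Let $d\nu=(1+|\xi|^2)d\mu$, so that $\rho$ is the Fourier transform of $\nu$. Let $\calQ$ be the partition of $\R^d$ given by a grid of cubes of side $1/T$. The next statement says, roughly, that every spectrum of dimension greater than $d/2$ gives Gaussian fluctuations.

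\begin{cor}\label{cor:dim}
If $\max_{Q\in\calQ}\nu(Q)=o(T^{-d/2})$, then $W$ converges in law to a standard normal.
\end{cor}

\paragraph{Fields on the torus.}
Let $R\geq1$, and let $\Lambda\subset R^{-1}\Z^d\setminus\{0\}$ be a symmetric set with $\calN$ elements. Consider
\[
F_\Lambda(x)=\frac1{\sqrt{\calN}}\sum_{\lambda\in\Lambda}\zeta_\lambda e^{2\pi iR\langle\lambda,x\rangle},\qquad x\in\T^d,
\]
where the $\zeta_\lambda$ are standard complex Gaussians, independent apart from $\zeta_{-\lambda}=\overline{\zeta_\lambda}$. Up to a dilation, its nodal volume is $\calV$, with $\mu$ uniform on $\Lambda$ and $T=2\pi R$. Put
\[
\calC_4=\{(\lambda_1,\dots,\lambda_4)\in\Lambda^4:\lambda_1+\dots+\lambda_4=0\},\qquad
\Theta=\sum_{\lambda\in\Lambda}(1-\Xi(\lambda))^2+\frac{|\calC_4|}{\calN^2}.
\]

\begin{thm}\label{thm:torus}
Consider any sequence of such sets $\Lambda$, contained in a fixed ball, for which the eigenvalues of $\Omega$ are bounded away from zero.
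\begin{enumerate}[label=(\Alph*)]
\item We have $\sigma^2\asymp\Theta/\calN^2$.
\item $W$ converges in law to a standard normal if and only if $\Theta\to\infty$.
\item If $\calN\to\infty$ and $\Theta$ is bounded, every subsequential limit of $W$ is non-Gaussian, and is the law of an element of the sum of the first and second Wiener chaoses.
\end{enumerate}
\end{thm}

Correlations are an error term in \cite{MR}. Theorem \ref{thm:torus} shows that having many of them is itself enough for a central limit theorem. This is useful because lower bounds on correlations are elementary.

Let $p$ be an elliptic form of degree $2k$ with integer coefficients. Let $\Lambda_m=\{\lambda\in m^{-1/2k}\Z^d:p(\lambda)=1\}$, and write $\calN_m,\Omega_m,W_m$ for the associated quantities. Theorem \ref{thm:torus} applies to every such $p$, under the standing assumption of \cite{MR} that $\Omega_m$ is bounded below.

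\begin{cor}\label{cor:elliptic}
\begin{enumerate}[label=(\roman*)]
\item $W_m$ converges to a standard normal along every sequence on which $\Omega_m$ is bounded below and $\calN_m/m^{d/4k}\to\infty$.
\item Suppose that $d>4k$ and that $p$ is invariant under permutations and sign changes of the variables. Then $W_m$ converges to a standard normal along a set $\mathfrak S$ of density one in the spectrum, in the sense that $\sum_{m\leq X,\,m\in\mathfrak S}\calN_m\sim\sum_{m\leq X}\calN_m$.
\end{enumerate}
\end{cor}

For example, (ii) covers $x_1^4+\dots+x_d^4$ for $d\geq9$, whereas quartic forms require $d>480$ in \cite{MR}.

\paragraph{Further remarks.}
Case (C) is not confined to the Laplacian.

\begin{prop}\label{prop:ellipse}
For $p=x_1^2+2x_2^2$ there is a sequence of $m$ along which $\calN_m\to\infty$, $\Omega_m$ is bounded below and $\Theta$ is bounded. Along it $\sigma\asymp1/\calN_m$, and no subsequential limit of $W_m$ is Gaussian.
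\end{prop}

\begin{rem}
The form $\Xi$ is the one denoted $\Xi_m$ in \cite{MR}: both are given by the Hessian at $v=0$ of $\E|\nabla F(0)+v|/\E|\nabla F(0)|$. Our computation gives the factor $\frac12$ in Theorem \ref{thm:var} where the variance formula of \cite{MR} has $\pi$.
\end{rem}

\paragraph{Future directions.}
We obtain no rate of convergence, and we do not treat sequences along which $\Omega$ degenerates. For a given form with $d\leq4k$, deciding whether $\Theta\to\infty$ may still be a hard arithmetic question.

\subsection{Notation and terminology}

Constants in $O$, $\ll$ and $\asymp$ depend only on $d$, $A$ and any displayed subscripts. We suppress the index of a sequence where possible. We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\widehat\alpha(x)=\int e^{i\langle x,\xi\rangle}d\alpha(\xi)$.

Let $H$ be the real Hilbert space of $h\in L^2(\nu)$ with $h(-\xi)=\overline{h(\xi)}$. Let $I_q$ denote the multiple integrals of an isonormal process on $H$, so that $\E[I_q(k)^2]=q!\|k\|^2$ for symmetric $k\in H^{\otimes q}$; see \cite[Chapter 2]{NP}. We realise the field as
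\[
F(x)=I_1(e_x),\qquad e_x(\xi)=e^{i\langle x,\xi\rangle}/\langle\xi\rangle.
\]
For $1\leq j<q$, let $\|k\|_j$ be the norm of $k$ as a bilinear form on $H^{\otimes j}\times H^{\otimes(q-j)}$. By complexification, this is also its norm as a bilinear form on $L^2(\nu^{\otimes j})\times L^2(\nu^{\otimes(q-j)})$. Put $\|k\|_*=\max_j\|k\|_j$. Contractions of symmetric kernels satisfy
\begin{equation}\label{eq:contraction}
\|g\otimes_jk\|\leq\|g\|\,\|k\|_j\qquad(1\leq j<q).
\end{equation}

\subsection{Proof outline and plan of the paper}

The difficulty is that no chaos dominates in general, and that the kernels of the chaoses change sign. The correlations of a given spectrum could a priori all lie where the fourth kernel vanishes.

We exclude this in two steps. First, at any frequency where the second kernel vanishes on the diagonal, the fourth is strictly negative there. Hence frequency space splits into boundedly many regions, on each of which one of the two kernels stays away from zero. Second, by H\"older's inequality, a positive proportion of the correlations involves only one region and its opposite. This gives the lower bound for the variance.

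The same partition yields the necessity of \eqref{eq:criterion}. If $\sigma\to0$ and $J_2$ is comparable to $\sigma$, the fourth kernel has a large operator norm, which is incompatible with Gaussian moments.

Section \ref{s:spectral} contains elementary spectral estimates. In section \ref{s:main} we state four intermediate results and deduce the theorems. These results are proved in sections \ref{s:variance} and \ref{s:distribution}, using a local estimate from Appendix \ref{s:local}. Section \ref{s:ellipse} proves Proposition \ref{prop:ellipse}.

\section{Spectral estimates}\label{s:spectral}

The first lemma is a form of Wiener's classical inequality for positive definite functions.

\begin{lemma}\label{lem:wiener}
For every finite complex measure $\alpha$ on $\R^d$,
\[
\sup_x\fint|\widehat\alpha(x-y)|^2dy\ll\sum_{Q\in\calQ}|\alpha|(Q)^2.
\]
If $\alpha\geq0$, then also $\sum_{Q}\alpha(Q)^2\ll\fint\!\fint|\widehat\alpha(x-y)|^2dx\,dy$.
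\end{lemma}

\begin{proof}
Fix a Schwartz function $\phi\geq\mathbf 1_{[-1/2,1/2]^d}$ with $\widehat\phi$ compactly supported. The first average is at most
\[
\int\phi(y)|\widehat\alpha(x-Ty)|^2dy\leq\iint|\widehat\phi(T(\xi-\eta))|\,d|\alpha|(\xi)\,d|\alpha|(\eta)\ll\sum_Q|\alpha|(Q)^2.
\]
For $\alpha\geq0$, the double average equals $\iint S(\xi-\eta)^2d\alpha\,d\alpha$, and $S(\xi-\eta)\gg1$ when $\xi,\eta$ lie in the same cube.
\end{proof}

Define $E_j:L^2(\nu^{\otimes j})\to L^2(\Box,T^{-d}dx)$ by
\[
E_jh(x)=\int h(\xi_1,\dots,\xi_j)e^{i\langle x,\xi_1+\dots+\xi_j\rangle}d\nu^{\otimes j},
\]
and put $\kappa_j=\|E_j\|^2$.

\begin{lemma}\label{lem:kappa}
We have $J_2^2\leq J_4$ and $T^{-d}\ll J_4\ll1$. Moreover,
\[
\kappa_1\leq J_2^{1/2},\qquad\kappa_2\ll J_2,\qquad\kappa_3\ll(J_2J_4)^{1/2},\qquad\kappa_j\ll_jJ_4\quad(j\geq4),
\]
and $\kappa_1+J_2\ll\max_Q\nu(Q)$.
\end{lemma}

\begin{proof}
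The first inequality is Cauchy--Schwarz. The bounds on $J_4$ follow from $\rho(0)\geq1$ and $|\rho|+|\nabla\rho|\ll1$.

The operator $E_jE_j^*$ has kernel $\rho(x-y)^j$. For $j=1$ we bound its norm by its Hilbert--Schmidt norm. In general, Schur's test gives $\kappa_j\leq\sup_x\fint|\rho(x-y)|^jdy$. By Lemma \ref{lem:wiener} with $\alpha=\nu$ and $\alpha=\nu*\nu$, this supremum is $O(J_j)$ for $j=2,4$. The case $j=3$ follows by Cauchy--Schwarz, and the case $j>4$ from $|\rho|\ll1$.

Finally, Lemma \ref{lem:wiener} with $\alpha=h\nu$ gives
\[
\|E_1h\|^2\ll\sum_Q\Big(\int_Q|h|\,d\nu\Big)^2\leq\|h\|^2\max_Q\nu(Q),
\]
and with $\alpha=\nu$ it gives $J_2\ll\max_Q\nu(Q)$.
\end{proof}

\section{Main intermediate results and proof of Theorems \ref{thm:var}, \ref{thm:clt} and \ref{thm:torus}}\label{s:main}

\begin{prop}[Chaos kernels]\label{prop:kernels}
In $L^2(\PP)$,
\[
\frac{\calV}{\E[\calV]}=1+\sum_{q\geq2\text{ even}}I_q(k_q),\qquad
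k_q=b_q(\xi_1,\dots,\xi_q)\,S(\xi_1+\dots+\xi_q).
\]
The function $b_q$ is real and symmetric. It is a sum of $O_q(1)$ products $a_1(\xi_1)\cdots a_q(\xi_q)$ with $\|a_j\|_\infty\ll_q1$. Moreover,
\begin{equation}\label{eq:b2}
b_2(\xi,-\eta)=\frac{\Xi(\xi,\eta)-1}{2\langle\xi\rangle\langle\eta\rangle}.
\end{equation}
\end{prop}

\begin{prop}[No second cancellation]\label{prop:nocancel}
There are $c>0$ and a finite Borel partition $\calU$ of $\R^d$, depending only on $d$ and $A$, with the following property. For every $\mu$ satisfying Assumption \ref{as}, each $U\in\calU$ is of at least one of two types:
\begin{enumerate}[label=(\Roman*)]
\item $|b_2|\geq c$ on $U\times(-U)$;
\item $b_4\leq-c$ on $U\times(-U)\times U\times(-U)$.
\end{enumerate}
\end{prop}

\begin{prop}[Uniform control of the higher chaoses]\label{prop:tail}
There are numbers $\varepsilon_L\to0$, depending only on $d$ and $A$, such that $\sum_{q\geq L}q!\|k_q\|^2\leq\varepsilon_LJ_4$ for every $L\geq4$.
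\end{prop}

\begin{prop}[Limits of chaoses]\label{prop:limits}
Let $X_n,Z_n$ be centred sums of multiple integrals of bounded order, bounded in $L^2$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that every order occurring in $Z_n$ is at least $2$ and exceeds every order occurring in $X_n$, and that $\|k\|_*\to0$ for every kernel $k$ of $Z_n$. Then for all real $s,t$,
\[
\E e^{isX_n+itZ_n}-e^{-t^2\Var(Z_n)/2}\,\E e^{isX_n}\to0.
\]
\item If $X_n$ converges in law to a possibly degenerate Gaussian, then $\|k\|_*\to0$ for every kernel $k$ of $X_n$ of order at least $2$.
\item If $X_n=I_2(f_n)+I_4(k_n)$ and $\|k_n\|_1\to0$, then every subsequential limit of $X_n$ is the law of an element of the sum of the first and second Wiener chaoses.
\end{enumerate}
\end{prop}

By \eqref{eq:b2} and the definition of $\nu$,
\begin{equation}\label{eq:k2}
\|k_2\|=\tfrac12\|K\|_{\HS},\qquad\|k_2\|_1=\tfrac12\|K\|_{\op}.
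\end{equation}
For $U\in\calU$ let $\rho_U=\widehat{\mathbf 1_U\nu}$ and $J_q(U)=\fint\!\fint|\rho_U(x-y)|^qdx\,dy$. Since $\overline{\rho_U}=\rho_{-U}$ and $\rho=\sum_U\rho_U$, we have for $q=2,4$
\begin{equation}\label{eq:localise}
J_q(U)=\int_{(U\times(-U))^{q/2}}S(\xi_1+\dots+\xi_q)^2\,d\nu^{\otimes q},\qquad
J_q\leq|\calU|^{q-1}\sum_{U\in\calU}J_q(U).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:var}]
By Propositions \ref{prop:kernels} and \ref{prop:tail} and \eqref{eq:k2}, we have $0\leq\sigma^2-\frac12\|K\|_{\HS}^2\ll J_4$. It remains to show that $J_4\ll\sigma^2$.

If $U$ has type (II), then \eqref{eq:localise} gives $J_4(U)\leq c^{-2}\|k_4\|^2\ll\sigma^2$. If $U$ has type (I), then, as $|\rho_U|\ll1$,
\begin{equation}\label{eq:typeI}
J_4(U)\ll J_2(U)\leq c^{-2}\|k_2\|^2\ll\sigma^2.
\end{equation}
Summing over $U$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
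By Theorem \ref{thm:var}, condition \eqref{eq:criterion} is equivalent to
\begin{equation}\label{eq:criterion2}
\|k_2\|_1+J_2=o(\sigma).
\end{equation}
Note also that $J_2\leq J_4^{1/2}\ll\sigma\ll1$.

\smallskip
\emph{Step 1: operator norms of the kernels.} The bilinear form with kernel $S(\xi_1+\dots+\xi_q)$ is $(h,h')\mapsto\fint E_jh\cdot E_{q-j}h'$. Each product occurring in $b_q$ only multiplies $h$ and $h'$ by bounded functions. Therefore
\begin{equation}\label{eq:flatten}
\|k_q\|_j^2\ll_q\kappa_j\kappa_{q-j}.
\end{equation}
Lemma \ref{lem:kappa}, together with $J_4\ll J_2\ll1$, now gives
\begin{equation}\label{eq:star}
\|k_4\|_*^2\ll J_2J_4^{1/2}\ll J_2\,\sigma,\qquad
\|k_q\|_*^2\ll_qJ_2^{1/2}J_4\ll J_2^{1/2}\sigma^2\quad(q\geq6).
\end{equation}
By Proposition \ref{prop:tail} and Theorem \ref{thm:var}, the chaoses of order at least $L$ contribute $O(\varepsilon_L)$ to $\E[W^2]$, uniformly along the sequence. So we may apply Proposition \ref{prop:limits}(a) to truncated expansions and then let $L\to\infty$.

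In particular, write $W=X+Z$ with $X=(I_2(k_2)+I_4(k_4))/\sigma$. Whenever $J_2\to0$, the second estimate in \eqref{eq:star} yields
\begin{equation}\label{eq:split}
\E e^{itW}-e^{-t^2\Var(Z)/2}\,\E e^{itX}\to0\qquad(t\in\R).
\end{equation}

\emph{Step 2: sufficiency.} Under \eqref{eq:criterion2}, the estimates \eqref{eq:star} give $\|k_q\|_*=o(\sigma)$ for every $q$. Proposition \ref{prop:limits}(a) with $X_n=0$ shows that $\E e^{itW}\to e^{-t^2/2}$.

\smallskip
\emph{Step 3: necessity.} Suppose that $W$ converges to a standard normal. Since $W\geq-1/\sigma$, we must have $\sigma\to0$, and hence $J_2\to0$. It suffices to prove \eqref{eq:criterion2} along subsequences on which $\Var(Z)$ converges. Along these, $X$ converges to a Gaussian by \eqref{eq:split}. Proposition \ref{prop:limits}(b) gives
\begin{equation}\label{eq:small}
\|k_2\|_1+\|k_4\|_2=o(\sigma).
\end{equation}

We must deduce that $J_2=o(\sigma)$. If $U$ has type (I), then $J_2(U)\ll\sigma^2=o(\sigma)$ by \eqref{eq:typeI}. If $U$ has type (II), put
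\[
h(\xi_1,\xi_2)=\sum_{Q\in\calQ}\mathbf 1_{U\cap Q}(\xi_1)\mathbf 1_{U\cap Q}(-\xi_2),\qquad
a=\sum_{Q\in\calQ}\nu(U\cap Q)^2.
\]
Then $\int h\,d\nu^{\otimes2}=\|h\|^2=a$. Where $h\otimes h\neq0$, each coordinate of $\xi_1+\dots+\xi_4$ is at most $2/T$ in absolute value, so that $S\geq(\sin1)^d$; also $b_4\leq-c$ there. Thus
\[
c(\sin1)^da^2\leq\Big|\int k_4\,(h\otimes h)\,d\nu^{\otimes4}\Big|\leq a\|k_4\|_2.
\]
By Lemma \ref{lem:wiener} and \eqref{eq:small}, $J_2(U)\ll a\ll\|k_4\|_2=o(\sigma)$. We conclude by \eqref{eq:localise}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
By \eqref{eq:flatten} and Lemma \ref{lem:kappa}, $\|k_2\|_1+J_2\ll\max_Q\nu(Q)$, whereas $\sigma\gg J_4^{1/2}\gg T^{-d/2}$. So \eqref{eq:criterion2} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Assumption \ref{as} holds with a fixed $A$. The atoms of $\nu$ have mass $\asymp1/\calN$. Since $T=2\pi R$, the function $S$ vanishes on $R^{-1}\Z^d\setminus\{0\}$. Hence
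\[
\|K\|_{\HS}^2=\frac1{\calN^2}\sum_{\lambda\in\Lambda}(1-\Xi(\lambda))^2,\qquad
\|K\|_{\op}\ll\frac1{\calN},\qquad J_2\asymp\kappa_1\asymp\frac1{\calN},\qquad J_4\asymp\frac{|\calC_4|}{\calN^4}.
\]
The ratio in \eqref{eq:criterion} is therefore $\asymp\Theta^{-1/2}$, and (A) and (B) follow from Theorems \ref{thm:var} and \ref{thm:clt}.

In case (C), we have $\Theta\asymp1$ because $|\calC_4|\geq\calN^2$. So $\sigma\asymp1/\calN$, and
\[
\|k_4\|_1^2\ll\kappa_1\kappa_3\ll\calN^{-5/2}=o(\sigma^2).
\]
Thus Proposition \ref{prop:limits}(c) applies to $X$. By \eqref{eq:split}, every subsequential limit of $W$ is a limit of $X$ plus an independent Gaussian of variance $\lim\Var(Z)$, and so has the stated form. It has mean zero and variance one, since $X$ is bounded in $L^4$ by hypercontractivity. By (B), it is not Gaussian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:elliptic}]
The set $\Lambda_m+\Lambda_m$ has $O_p(m^{d/2k})$ elements. By Cauchy--Schwarz, $|\calC_4|\gg_p\calN_m^4m^{-d/2k}$. So $\Theta\gg_p(\calN_m/m^{d/4k})^2$, which proves (i).

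In (ii), the symmetries force $\Omega_m$ to be scalar, and its trace is at least $\min_{p(\lambda)=1}|\lambda|^2>0$. Let $\mathfrak S=\{m\geq2:\calN_m>m^{d/4k}\log m\}$. The other $m\leq X$ contribute $O(X^{1+d/4k}\log X)=o(X^{d/2k})$ to the sum $\sum_{m\leq X}\calN_m\asymp_pX^{d/2k}$.
\end{proof}

\section{The variance: proofs of Propositions \ref{prop:kernels}, \ref{prop:nocancel} and \ref{prop:tail}}\label{s:variance}

For a cube $B$, let $\calV_B$ be the nodal volume in $B$, and let $\calV_B[q]$ be its projection on the $q$-th chaos. The following lemma is proved in Appendix \ref{s:local}.

\begin{lemma}\label{lem:local}
There are numbers $\delta_L\to0$, depending only on $d$ and $A$, such that $\sum_{q\geq L}\E[\calV_B[q]^2]\leq\delta_L$ for all $L\geq0$ and all cubes $B$ of side at most $1$. In particular $\calV\in L^2(\PP)$.
\end{lemma}

\subsection{Explicit expressions for the kernels}

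We use the Kac--Rice formula in the following form \cite[Chapter 6]{AzW}. If $G$ is a $C^2$ Gaussian field and $(G(x),\nabla G(x))$ is non-degenerate for each $x$, then $\{G=0\}$ is a.s. a hypersurface. Its expected volume in a Borel set $B$ is $\int_Bp_{G(x)}(0)\,\E[|\nabla G(x)|\mid G(x)=0]\,dx$, where $p_{G(x)}$ is the density of $G(x)$. Averaging over directions, as we do below, was used to expand nodal volumes in \cite{ST}.

\begin{proof}[Proof of Proposition \ref{prop:kernels}]
For a standard normal $G$, let $g(u)=\E|G+u|/\E|G|$. Then $g(0)=1$, $g'(0)=0$ and $g''(u)=e^{-u^2/2}$. Since $|v|$ is a constant multiple of $\int|\langle v,\theta\rangle|d\theta$,
\[
\frac{\E|\nabla F(0)+v|}{\E|\nabla F(0)|}=\int g(u_v)\,d\tau.
\]
Define the entire function
\[
\Phi(s,v)=e^{-s^2/2}\int g(u_v)\,d\tau.
\]
Let $\Phi_q$ be its homogeneous part of degree $q$, identified with a symmetric $q$-linear form on $\mathbb C^{d+1}$.

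Let $h\in H$ and $\varphi(x)=\langle e_x,h\rangle$. As $F(x)$ and $\nabla F(x)$ are independent, the Kac--Rice formula gives
\[
\E[\calV_B(F+t\varphi)]=c_0\int_B\Phi(t\varphi,t\nabla\varphi)\,dx,\qquad c_0=\frac{\E|\nabla F(0)|}{\sqrt{2\pi}}\asymp1.
\]
On the other hand, if $\calV_B=\sum_qI_q(f_q)$, the Cameron--Martin formula shows that the left-hand side is $\sum_qt^q\langle f_q,h^{\otimes q}\rangle$. Now
\[
(\varphi,\nabla\varphi)(x)=\int w(\xi)e^{i\langle x,\xi\rangle}\overline{h(\xi)}\,d\nu,\qquad w(\xi)=\frac{(1,i\xi)}{\langle\xi\rangle}.
\]
Comparing powers of $t$, we obtain
\begin{equation}\label{eq:Yq}
\calV_B[q]=c_0\int_BY_q(x)\,dx,\qquad Y_q(x)=I_q\big(b_qe^{i\langle x,\xi_1+\dots+\xi_q\rangle}\big),\qquad b_q=\Phi_q(w(\xi_1),\dots,w(\xi_q)).
\end{equation}
The function $\Phi$ is even in $s$ and in $v$, so $b_q$ is real and vanishes for odd $q$. The product structure follows from multilinearity and $|w|=1$. Finally, $g(u)=1+u^2/2-u^4/24+\cdots$ gives
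\begin{equation}\label{eq:Phi}
\Phi_2(s,v)=\frac12\int(u_v^2-s^2)\,d\tau,\qquad
\Phi_4(s,v)=\int\Big(\frac{s^4}8-\frac{s^2u_v^2}4-\frac{u_v^4}{24}\Big)d\tau,
\end{equation}
and the first formula implies \eqref{eq:b2}.
\end{proof}

\subsection{Ruling out a second cancellation}

\begin{proof}[Proof of Proposition \ref{prop:nocancel}]
Let $\Gamma=\{(t,\eta)\in[0,1]\times\R^d:t^2+|\eta|^2=1\}$. For $z=(t,\eta)\in\Gamma$ write $z^\pm=(t,\pm i\eta)$. With $z(\xi)=(1,\xi)/\langle\xi\rangle$ we have $w(\pm\xi)=z(\xi)^\pm$. Polarising \eqref{eq:Phi},
\begin{align*}
2\,\Phi_2(z^+,z^-)&=\int(u_\eta^2-t^2)\,d\tau,\\
24\,\Phi_4(z^+,z^-,z^+,z^-)&=\int(3t^4-2t^2u_\eta^2-u_\eta^4)\,d\tau
=-8t^2\,\Phi_2(z^+,z^-)-\int(u_\eta^2-t^2)^2\,d\tau.
\end{align*}
The last integral is strictly positive. Indeed, otherwise $u_\eta^2=t^2$ everywhere, since $\tau$ has full support. As $d\geq2$, there is a direction $\theta\perp\eta$, so $t=0$. Then $\eta=0$, contradicting $z\in\Gamma$.

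Consequently
\[
\max\big\{|\Phi_2(z^+,z^-)|,\ -\Phi_4(z^+,z^-,z^+,z^-)\big\}>0.
\]
This expression is continuous in $(z,\Omega)$, which ranges over a compact set depending only on $d$ and $A$. It is therefore at least $2c$ for some $c>0$.

The forms $\Phi_2,\Phi_4$ have bounded coefficients. So we can partition $\Gamma$ into finitely many Borel sets, small enough that $\Phi_2(z_1^+,z_2^-)$ and $\Phi_4(z_1^+,z_2^-,z_3^+,z_4^-)$ vary by at most $c$ when all the $z_j$ range over one of them. Take for $\calU$ their preimages under $\xi\mapsto z(\xi)$.
\end{proof}

\subsection{The contributions of singular and non-singular pairs}

The division into singular and non-singular cubes adapts an idea of \cite{ORW}.

\begin{proof}[Proof of Proposition \ref{prop:tail}]
Write $e^{-s^2/2}=\sum\alpha_js^j$ and $g(u)=\sum\beta_ju^j$. Then $(2l)!\alpha_{2l}^2=4^{-l}\binom{2l}{l}\leq1$. Since $g''=e^{-u^2/2}$, also $j!\beta_j^2\leq1$. For each $\theta$, the variables $F(x)$ and $\partial_\theta F(x)/s_\theta$ are independent standard normals. In terms of Hermite polynomials, \eqref{eq:Yq} therefore reads
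\[
Y_q(x)=\int\sum_{j=0}^q\alpha_j\beta_{q-j}H_j(F(x))\,H_{q-j}\big(\partial_\theta F(x)/s_\theta\big)\,d\tau(\theta).
\]
In particular $\E[Y_q(x)^2]\leq q+1$.

Let $\gamma(x-y)$ be the operator norm of the cross-covariance matrix of the standard Gaussian vectors $(F,\Omega^{-1/2}\nabla F)(x)$ and $(F,\Omega^{-1/2}\nabla F)(y)$. On the $q$-th chaos, covariances are given by the $q$-th tensor power of this matrix. As in Arcones' inequality \cite{Arc}, it follows that
\begin{equation}\label{eq:arcones}
|\E[Y_q(x)Y_q(y)]|\leq(q+1)\gamma(x-y)^q.
\end{equation}
Each entry of the matrix is real and has the form $\widehat{a\nu}(x-y)$ with $|a|\ll1$. Hence $\gamma$ is $O(1)$-Lipschitz. Expanding the fourth powers of the entries gives
\begin{equation}\label{eq:gamma}
\fint\!\!\fint\gamma(x-y)^4dx\,dy\ll\int S(\xi_1+\dots+\xi_4)^2d\nu^{\otimes4}=J_4.
\end{equation}

Cut $\Box$ into equal cubes with side in $[1/2,1]$. Their boundaries a.s. carry no nodal volume. Call a pair $(B,B')$ \emph{singular} if $\gamma(x-y)>1/2$ for some $(x,y)\in B\times B'$. For such a pair, the Lipschitz bound gives $\iint_{B\times B'}\gamma^4\gg1$. By \eqref{eq:gamma}, there are $O(T^{2d}J_4)$ singular pairs.

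By Lemma \ref{lem:local} and Cauchy--Schwarz, each singular pair contributes at most $\delta_L$ to the variance of $\sum_{q\geq L}\calV[q]$. By \eqref{eq:Yq} and \eqref{eq:arcones}, any other pair contributes at most
\[
c_0^2\sum_{q\geq L}(q+1)2^{4-q}\iint_{B\times B'}\gamma(x-y)^4dx\,dy.
\]
Summing, and dividing by $\E[\calV]^2=c_0^2T^{2d}$, proves the claim with $\varepsilon_L\ll\delta_L+L2^{-L}$.
\end{proof}

\section{The distribution: proof of Proposition \ref{prop:limits}}\label{s:distribution}

Besides the product formula, Gaussian integration by parts and hypercontractivity \cite[Chapter 2]{NP}, we use two known theorems.

\begin{thm}[Peccati--Tudor \cite{PT}; see {\cite[Theorems 5.2.7 and 6.2.3]{NP}}]\label{thm:PT}
Consider a sequence of vectors of multiple integrals of fixed orders, whose covariance matrices converge. Suppose that each kernel $k$, of order $q$, satisfies $\|k\otimes_jk\|\to0$ for $1\leq j<q$. Then the vectors converge in law to a Gaussian vector.
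\end{thm}

\begin{thm}[Lata{\l}a \cite{Lat}; Adamczak--Wolff {\cite[Theorem 1.3]{AW}}]\label{thm:AW}
If $X=\sum_{q=1}^LI_q(f_q)$ with symmetric kernels, then for all $a\geq2$ and $2\leq q\leq L$,
\[
a\,\|f_q\|_*\leq C_L\,(\E|X|^a)^{1/a}.
\]
\end{thm}

This is the part of the lower bound in \cite{AW} that comes from partitions into two blocks. It is stated there in finite dimension, with a constant independent of the dimension. It extends to separable Hilbert spaces by taking conditional expectations.

Part (a) below is a variant of the asymptotic independence results of \cite{NR}. The decomposition in part (c) is in the spirit of \cite{DS,HMP}.

\begin{proof}[Proof of Proposition \ref{prop:limits}]
(a) Write $Z_n=\sum_qI_q(k_q)$ and $Z_n'=\sum_qI_q(k_q)/q$, and let $D$ be the Malliavin derivative. By the product formula, for $q'\leq q$ the variable $\langle DI_{q'}(g),DI_q(k)\rangle$ is a linear combination of multiple integrals of the contractions $g\otimes_jk$, $1\leq j\leq q'$. By \eqref{eq:contraction}, all of these are $O(\|g\|\|k\|_*)$ in $L^2$, except for the constant term with $j=q'=q$. Hence, in $L^2$,
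\[
\langle DX_n,DZ_n'\rangle\to0,\qquad\langle DZ_n,DZ_n'\rangle-\Var(Z_n)\to0.
\]
Fix $s$ and put $\chi_n(t)=\E e^{isX_n+itZ_n}$. Integrating by parts,
\[
\chi_n'(t)=-\E\big[\langle sDX_n+tDZ_n,DZ_n'\rangle e^{isX_n+itZ_n}\big]=-t\Var(Z_n)\chi_n(t)+o(1),
\]
locally uniformly in $t$. Solving this differential equation gives (a).

\smallskip
(b) By hypercontractivity, all moments of $X_n$ converge to those of the limit. So $\lim_n(\E|X_n|^a)^{1/a}\leq C\sqrt a$ with $C$ independent of $a$. Theorem \ref{thm:AW} gives $\limsup_n\|k\|_*\leq C'/\sqrt a$. Let $a\to\infty$.

\smallskip
(c) View $k_n$ as a symmetric Hilbert--Schmidt operator on $H^{\otimes2}$. Let $c_{n,j}$ be its eigenvalues in order of decreasing modulus, completed by zeros if necessary, and let $g_{n,j}$ be orthonormal eigenvectors. Those with $c_{n,j}\neq0$ are symmetric tensors. Along a subsequence, $c_{n,j}\to c_j$ for each $j$, with $\sum c_j^2<\infty$. Let $J\leq\infty$ be the number of non-zero $c_j$.

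For unit vectors $h,h'\in H$,
\[
|c_{n,j}\langle g_{n,j},h\otimes h'\rangle|=|\langle k_n,h\otimes h'\otimes g_{n,j}\rangle|\leq\|k_n\|_1.
\]
So $\|g_{n,j}\|_1\to0$ whenever $c_j\neq0$. Choose integers $j_n\leq J$ tending to $J$ so slowly that
\begin{equation}\label{eq:slow}
\sum_{j\leq j_n}\big(\|g_{n,j}\|_1+|c_{n,j}-c_j|\big)\to0.
\end{equation}
Then $c_{n,j_n+1}\to0$: if $J<\infty$ this holds by definition of $J$, and otherwise because $\sum_jc_{n,j}^2$ is bounded. With $\widetilde\otimes$ denoting the symmetrised product, set
\[
l_n=k_n-3\sum_{j\leq j_n}c_{n,j}\,g_{n,j}\widetilde\otimes g_{n,j}.
\]
The norms $\|l_n\|$ are bounded, since the $g_{n,j}\otimes g_{n,j}$ are orthonormal and symmetrisation does not increase norms.

For a symmetric unit tensor $g$, the tensor $3g\widetilde\otimes g$ is the sum of $g\otimes g$ and two permuted copies. Each of the three has $\|\cdot\|_1$-norm equal to $\|g\|_1$, and the two permuted copies have $\|\cdot\|_2$-norm equal to $\|g\|_1^2$. By \eqref{eq:slow},
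\[
\|l_n\|_1\leq\|k_n\|_1+o(1),\qquad\|l_n\|_2\leq|c_{n,j_n+1}|+o(1).
\]
Thus $\|l_n\|_*\to0$. Moreover, the product formula and \eqref{eq:contraction} give
\[
I_4(g\widetilde\otimes g)=I_2(g)^2-2-4I_2(g\otimes_1g),\qquad\|g\otimes_1g\|\leq\|g\|_1.
\]

Diagonalising $f_n$ on $H$ in the same way, write $f_n=\sum_{j\leq j_n'}c'_{n,j}h_{n,j}\otimes h_{n,j}+l_n'$, where the $h_{n,j}$ are orthonormal, $\sum_{j\leq j_n'}|c_{n,j}'-c_j'|\to0$ and $\|l_n'\|_1\to0$. Up to an error tending to zero in $L^2$,
\[
X_n=I_4(l_n)+I_2(l_n')+3\sum_{j\leq j_n}c_j\big(I_2(g_{n,j})^2-2\big)+\sum_{j\leq j_n'}c_j'\big(I_1(h_{n,j})^2-1\big).
\]
The terms with $j>M$ have total squared $L^2$-norm $O(\sum_{j>M}(c_j^2+c_j'^2))+o(1)$. Pass to a subsequence along which all covariances between the variables $I_4(l_n)$, $I_2(l_n')$, $I_2(g_{n,j})$ and $I_1(h_{n,j})$ converge. By \eqref{eq:contraction} and Theorem \ref{thm:PT}, these variables converge jointly to a centred Gaussian family $G,G',G_j,G_j'$. Hence $X_n$ converges in law to
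\[
G+G'+3\sum_jc_j(G_j^2-2)+\sum_jc_j'(G_j'^2-1),
\]
which lies in the sum of the first and second chaoses of that family.
\end{proof}

\section{Berry cancellation on an ellipse}\label{s:ellipse}

\begin{proof}[Proof of Proposition \ref{prop:ellipse}]
For $|t|<1$ let $\Omega(t)=\operatorname{diag}\big(\frac{1+t}2,\frac{1-t}4\big)$. By \eqref{eq:Xi}, the associated form is $\Xi_t(\lambda)=M_1\lambda_1^2+M_2\lambda_2^2$, where
\[
M_j=\frac{\int\theta_j^2s_\theta^{-1}d\theta}{\int s_\theta\,d\theta},\qquad M_1\Omega_{11}+M_2\Omega_{22}=1.
\]
The $M_j$ are smooth in $t$. The ratio $M_2/M_1$ equals $1$ at $t=-1/3$. It tends to infinity as $t\to1$, because then $s_\theta\to|\theta_1|$. So it equals $2$ at some $t_*\in(-1/3,1)$. As $\Omega_{11}+2\Omega_{22}=1$, we get $\Xi_{t_*}=p$.

Let $m$ be a product of $n$ distinct primes that split in $\Z[\sqrt{-2}]$, and let $\phi_1,\dots,\phi_n$ be arguments of prime elements above them. By unique factorisation, $\calN_m=2^{n+1}$, and $\Lambda_m$ consists of the points $\pm(\cos\phi,2^{-1/2}\sin\phi)$ with $\phi=\pm\phi_1\pm\dots\pm\phi_n$. Averaging over the signs,
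\[
\Omega_m=\Omega(t),\qquad t=\prod_{j=1}^n\cos2\phi_j.
\]
By Hecke's theorem \cite{Hec}, every open sector contains infinitely many split prime elements. We can therefore choose the primes so that $|t-t_*|\leq2^{-n}$. For large $n$, the matrix $\Omega_m$ is then bounded below, and
\[
\sum_{\lambda\in\Lambda_m}(1-\Xi_t(\lambda))^2\ll2^n\cdot4^{-n}.
\]
An ellipse meets a non-trivial translate of itself in at most two points, so $|\calC_4|\leq3\calN_m^2$. Thus $\Theta$ is bounded, and Theorem \ref{thm:torus} applies.
\end{proof}

\appendix

\section{On the nodal volume in a unit cube}\label{s:local}

\begin{proof}[Proof of Lemma \ref{lem:local}]
By Crofton's formula, $\calV_B=\int n_\ell(F)\,d\ell$. Here $\ell$ ranges over the lines meeting $B$, the measure $d\ell$ has mass $O(1)$, and $n_\ell(F)$ is the number of zeros on $\ell\cap B$. Fix $\ell$ and a segment $I\supset\ell\cap B$ of length $\sqrt d$, and let $Y=\|F\|_{C^6(I)}$. By Assumption \ref{as}, $\E\|F\|_{H^7(I)}^2\ll1$. By Sobolev embedding and Gaussianity, every moment of $Y$ is uniformly bounded.

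We first bound the moments of $n_\ell$ by a classical argument (cf. \cite[Chapter 3]{AzW}). Cut $I$ into $N$ equal intervals. If $n_\ell\geq6N$, one of them contains six zeros, and by Rolle's theorem $|F|\ll YN^{-6}$ at its midpoint. Hence
\[
\PP(n_\ell\geq6N)\ll\PP(Y>N)+N\cdot N^{-5}\ll N^{-4}.
\]
So $\E[n_\ell^3]\ll1$, and $\E[\calV_B^2]\ll1$.

Let $\widetilde F$ be an independent copy of $F$ and $F_t=F\cos t+\widetilde F\sin t$. Then $\E\|F-F_t\|_{C^1(I)}\ll t$. Let $0<\delta<1$, and suppose that $\|F-F_t\|_{C^1(I)}<\delta$ and $n_\ell(F)\neq n_\ell(F_t)$. Then some convex combination of $F$ and $F_t$ has a zero at an endpoint of $\ell\cap B$, or a multiple zero. In the first case $|F|<\delta$ at an endpoint, which has probability $O(\delta)$.

In the second case $|F|,|F'|<\delta$ at some point of $I$, where $F'$ is the derivative along $\ell$. If also $Y\leq\delta^{-1/4}$, then $|F|,|F'|\leq2\delta^{3/4}$ at a point of a fixed $\delta$-net of $I$. Since $(F,F')$ has uniformly bounded density, this has probability $O(\delta^{-1}\delta^{3/2})$. Altogether,
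\[
\PP\big(n_\ell(F)\neq n_\ell(F_t)\big)\ll t/\delta+\delta^{1/2}.
\]
Take $\delta=\sqrt t$. By the bound on third moments and the inequalities of H\"older and Minkowski,
\[
\E[(\calV_B(F)-\calV_B(F_t))^2]\to0\qquad(t\to0),
\]
uniformly in $\mu$ and $B$. By Mehler's formula, this expectation equals $2\sum_q(1-\cos^qt)\,\E[\calV_B[q]^2]$. It therefore dominates $\sum_{q\geq L}\E[\calV_B[q]^2]$ as soon as $\cos^Lt\leq1/2$, and the lemma follows.
\end{proof}

\end{document}
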